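# A Short Proof of the Convergence Rates of Score Matching in Infinite Dimensional Exponential Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the regularized score matching estimator of Sriperumbudur, Fukumizu, Gretton, Hyvärinen and Kumar (2017) for exponential families indexed by a reproducing kernel Hilbert space. We give a short proof of their convergence theorems, including the rate $n^{-\min\{\frac23,\frac{2\beta+1}{2\beta+2}\}}$ in Fisher divergence. The argument takes the inner product of the estimating equation with the estimation error and applies Chebyshev's inequality. The same step, on a sample with one extra point, covers the misspecified case. All rates are obtained under the original hypotheses. Two of the original consistency claims are false as printed, and we give counterexamples and prove corrected versions. In particular, for a regularization parameter $\lambda\to0$, consistency in Fisher divergence holds when $\lambda n\to\infty$ if the kernel has bounded derivatives. For general kernels it holds when $\lambda n^{3/4}\to\infty$, and the exponent $3/4$ cannot be increased.

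## 1 Introduction

An exponential family becomes a nonparametric model when its natural parameter ranges over a function space. Let $q_0$ be a probability density on $\Omega\subseteq\mathbb R^d$, and let $\mathcal H$ be a reproducing kernel Hilbert space (RKHS) on $\Omega$ with kernel $k$. The associated family (Canu and Smola, 2006; Fukumizu, 2009) is
$$\mathcal P=\{p_f=e^{f-A(f)}q_0: f\in\mathcal F\},\qquad A(f)=\log\int_\Omega e^fq_0\,dx,$$
where $\mathcal F=\{f\in\mathcal H:A(f)<\infty\}$. Sriperumbudur et al. (2017), henceforth SFGHK, fit $\mathcal P$ to an i.i.d. sample from a density $p_0$ by score matching. Their main results, Theorems 6 and 7, give consistency and rates when $p_0\in\mathcal P$. Their Theorem 12 treats $p_0\notin\mathcal P$.

The original proof splits the estimation error into three random terms and bounds them afresh for each norm. For the Fisher divergence and the finite-dimensional case, it compares an empirical resolvent with its population counterpart through a Neumann series, following Caponnetto and De Vito (2007). This comparison requires $n\ge c/\lambda^2$, where $c$ grows with the confidence level. It therefore misses some of the stated regimes, among them $\lambda=n^{-1/2}$.

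Later analyses also rest on operator perturbation. Arbel and Gretton (2018) extend the original proof to conditional densities. Sutherland et al. (2018) treat a Nyström variant using concentration inequalities for operators. Zhou et al. (2020) recover the Fisher divergence rates from the spectral regularization theory of Bauer et al. (2007), which relies on operator monotone functions. Our aim is to show that none of these tools is needed.

### 1.1 Score Matching and the Estimating Equation

Score matching (Hyvärinen, 2005) minimizes an empirical version of the Fisher divergence
$$J(p_0\|p)=\frac12\int_\Omega p_0\,|\nabla\log p_0-\nabla\log p|^2\,dx.$$
With the penalty $\frac\lambda2\|f\|_{\mathcal H}^2$, the minimizer solves
$$(\hat C+\lambda I)f_{\lambda,n}=-\hat\xi,\tag{1}$$
where the positive operator $\hat C$ and the vector $\hat\xi$ are sample means, defined in Section 3. Let $u$ be the difference between $f_{\lambda,n}$ and the solution of the population equation. Then $(\hat C+\lambda I)u$ is a single centered sample mean. Its inner product with $u$ controls both $\|u\|_{\mathcal H}$ and $\langle u,\hat Cu\rangle$. Replacing $\hat C$ by its expectation $C$ in this quadratic form costs at most $\|\hat C-C\|\,\|u\|_{\mathcal H}^2$. These two observations give every rate in the well-specified case.

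### 1.2 Contributions

*(i)* We derive all the rates in Theorems 6 and 7 of SFGHK from one deterministic inequality and two variance computations (Theorems 2 and 3). No result of SFGHK is used.

*(ii)* We show that two consistency claims in their Theorem 7 need an extra hypothesis (Proposition 4), and we prove them in corrected form.

*(iii)* We obtain their Theorem 12 from the same inequality, for the whole range $\lambda n\to\infty$ and without interpolation spaces (Theorem 5).

Several ingredients come from least squares regression. The reduction to one centered mean, with the resulting bound on $\|u\|_{\mathcal H}$, is that of Smale and Zhou (2007). Our bound on the quadratic form replaces the estimate of $\|\hat C^{1/2}-C^{1/2}\|$ used by Bauer et al. (2007), and by SFGHK for general regularizers. Adding a sample point is the stability method of Bousquet and Elisseeff (2002) and Zhang (2003), in a form close to Mourtada and Rosasco (2022). See Chazal et al. (2026) for related expectation bounds for denoising score matching.

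Proofs are in Section 6, with two elementary lemmas in Appendix A and the counterexamples in Appendix B.

## 2 Definitions & Notation

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\mathcal H$, and also $\|\cdot\|$ for the operator norm. The norm of $L^2(p_0;\mathbb R^d)$ is $\|\cdot\|_{p_0}$. An operator $B$ has range $\mathcal R(B)$ and null space $\mathcal N(B)$, and $B^0=I$. The Hellinger distance is $h(p,q)=\|\sqrt p-\sqrt q\|_{L^2(\Omega)}$, and $KL(p\|q)=\int p\log(p/q)$.

The variables $X,X_1,X_2,\dots$ are i.i.d. with density $p_0$. The sequence $\lambda=\lambda_n>0$ is deterministic. Limits of random quantities are in probability as $n\to\infty$, and $O_{p_0}$ denotes boundedness in probability.

The symbols $\partial_i$ and $\partial_{i+d}$ differentiate $k$ in the $i$th coordinate of its first and second argument, and $\partial^{\alpha,\alpha}$ applies the multi-index $\alpha$ to both. We use the following standard fact (Steinwart and Christmann, 2008, Lemma 4.33 and Corollary 4.36). If $\Omega$ is open and $\partial^{\alpha,\alpha}k$ exists and is continuous for $|\alpha|\le2$, then $\mathcal H$ is separable, $\mathcal H\subset C^2(\Omega)$, and for such $\alpha$,
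$$\partial^\alpha f(x)=\langle f,\partial^\alpha k(x,\cdot)\rangle,\qquad\|\partial^\alpha k(x,\cdot)\|^2=\partial^{\alpha,\alpha}k(x,x).$$

For i.i.d. square integrable elements $Y_a$ of a separable Hilbert space, expanding the square gives
$$\mathbb E\Big\|\frac1n\sum_{a=1}^nY_a-\mathbb EY_1\Big\|^2\le\frac{\mathbb E\|Y_1\|^2}{n}.\tag{2}$$

## 3 Density Estimation in $\mathcal P$: Well-specified Case

Throughout the paper we make the assumptions of SFGHK, with their integrability exponent equal to 2.

**(A)** $\Omega$ is open and non-empty, and its boundary is piecewise smooth.

**(B)** For $|\alpha|\le2$, $\partial^{\alpha,\alpha}k$ exists and extends continuously to $\overline\Omega\times\overline\Omega$. The density $p_0$ extends continuously to $\overline\Omega$.

**(C)** For each $i$, $p_0(x)\sqrt{\partial_i\partial_{i+d}k(x,x)}$ vanishes on $\partial\Omega$ and is $o(|x|^{1-d})$ as $|x|\to\infty$.

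**(D)** $q_0\in C^1(\Omega)$, and for each $i$ the following functions lie in $L^2(p_0)$:
$$\partial_i\partial_{i+d}k(x,x),\qquad\sqrt{\partial_i^2\partial_{i+d}^2k(x,x)},\qquad\sqrt{\partial_i\partial_{i+d}k(x,x)}\,\partial_i\log q_0(x).$$

The smoothness of the boundary and the decay at infinity will not be used. Define
$$C_x=\sum_{i=1}^d\partial_ik(x,\cdot)\otimes\partial_ik(x,\cdot),\qquad\xi_x=\sum_{i=1}^d\big(\partial_i^2k(x,\cdot)+\partial_i\log q_0(x)\,\partial_ik(x,\cdot)\big),$$
and put $\kappa(x)=\sum_i\partial_i\partial_{i+d}k(x,x)$ and $\chi=\sup_x\kappa(x)\in[0,\infty]$. Each $C_x$ is positive, and (D) gives
$$\|C_x\|\le\|C_x\|_{HS}\le\kappa(x),\qquad\mathbb E\kappa(X)^2<\infty,\qquad\mathbb E\|\xi_X\|^2<\infty,\tag{3}$$
where $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. Let $C=\mathbb EC_X$ and $\xi=\mathbb E\xi_X$, and let $\hat C$ and $\hat\xi$ be the corresponding means over $X_1,\dots,X_n$. The estimator $f_{\lambda,n}$ is defined by (1).

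The map $Df=\nabla f$ is bounded from $\mathcal H$ to $L^2(p_0;\mathbb R^d)$, and $C=D^*D$. Put
$$w=\nabla\log\frac{p_0}{q_0},\qquad J(f)=\frac12\|Df-w\|_{p_0}^2,$$
so that $J(f)=J(p_0\|p_f)$ for $f\in\mathcal F$. The next statement is Hyvärinen's integration by parts.

**Proposition 1.** *If $p_0\in C^1(\Omega)$ and $\|w\|_{p_0}<\infty$, then $D^*w=-\xi$. In particular, if $p_0=p_{f_0}\in\mathcal P$, then $w=Df_0$, $Cf_0=-\xi$ and $J(f)=\frac12\|\sqrt C(f-f_0)\|^2$.*

### 3.1 Consistency and Rate of Convergence

The following two results correspond to Theorems 6 and 7 of SFGHK.

**Theorem 2 (Convergence of $f_{\lambda,n}$).** *Let $p_0=p_{f_0}\in\mathcal P$.*

*(i) If $f_0\in\overline{\mathcal R(C)}$, $\lambda\to0$ and $\lambda\sqrt n\to\infty$, then $\|f_{\lambda,n}-f_0\|\to0$.*

*(ii) If $f_0\in\mathcal R(C^\beta)$ with $\beta>0$ and $\lambda=n^{-\max\{\frac14,\frac1{2\beta+2}\}}$, then*
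$$\|f_{\lambda,n}-f_0\|=O_{p_0}(\theta_n),\qquad\theta_n=n^{-\min\{\frac14,\frac\beta{2\beta+2}\}}.$$

*(iii) If $\|C^{-1}\|<\infty$ and $\lambda=n^{-1/2}$, the same bound holds with $\theta_n=n^{-1/2}$.*

**Theorem 3 (Convergence of $p_{f_{\lambda,n}}$).** *Let $p_0=p_{f_0}\in\mathcal P$, $\sup_xk(x,x)<\infty$ and $\operatorname{supp}(q_0)=\Omega$. Write $\hat p=p_{f_{\lambda,n}}$.*

*(i) Let $1\le r\le\infty$ and $q_0\in L^r(\Omega)$. In the setting of Theorem 2(ii) or 2(iii),*
$$\|\hat p-p_0\|_{L^r(\Omega)}=O_{p_0}(\theta_n),\qquad h(p_0,\hat p)=O_{p_0}(\theta_n),\qquad KL(p_0\|\hat p)=O_{p_0}(\theta_n^2).$$
*If $\Omega$ is connected or $f_0\in\overline{\mathcal R(C)}$, all three tend to zero whenever $\lambda\to0$ and $\lambda\sqrt n\to\infty$.*

*(ii) If $f_0\in\mathcal R(C^\beta)$ with $\beta\ge0$ and $\lambda=n^{-\max\{\frac13,\frac1{2\beta+2}\}}$, then*
$$J(p_0\|\hat p)=O_{p_0}\Big(n^{-\min\{\frac23,\frac{2\beta+1}{2\beta+2}\}}\Big).$$
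*For every $f_0$, $J(p_0\|\hat p)\to0$ whenever $\lambda\to0$ and $\lambda n^{3/4}\to\infty$. If $\chi<\infty$, it suffices that $\lambda\to0$ and $\lambda n\to\infty$.*

*(iii) If $\|C^{-1}\|<\infty$ and $\lambda=n^{-1/2}$, then $J(p_0\|\hat p)=O_{p_0}(n^{-1})$.*

### 3.2 Conditions for Consistency

Theorem 3 departs from the printed statement in two places. SFGHK assert the consistency in (i) without connectedness, and the consistency in (ii) for $\lambda n\to\infty$ without $\chi<\infty$. Neither assertion holds in that generality.

**Proposition 4.** *Each of the following occurs in a model that satisfies (A)–(D) and the hypotheses in the first sentence of Theorem 3.*

*(i) $\Omega$ is disconnected, and $\hat p=q_0\ne p_0$ for every sample and every $\lambda$.*

*(ii) $\Omega=\mathbb R$, $f_0=0$, and there is $c>0$ such that, for infinitely many $n$ and all $\lambda\ge1/n$,*
$$\mathbb P\Big(J(p_0\|\hat p)\ge\frac{c}{\lambda^2n^{3/2}(\log n)^4}\Big)\ge c.$$

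**Remark.** *(i)* In the second model, $J(p_0\|\hat p)$ is not even bounded in probability when $\lambda=n^{-\gamma}$ with $\frac34<\gamma<1$. So the exponent $\frac34$ in Theorem 3(ii) is sharp.

*(ii)* For a translation invariant kernel, $\kappa$ is constant. Hence $\chi<\infty$, and the original condition $\lambda n\to\infty$ is sufficient.

*(iii)* The first model reflects the known insensitivity of score matching to the weights of separated components (Wenliang et al., 2019, Section 3.1).

## 4 Density Estimation in $\mathcal P$: Misspecified Case

We now drop the assumption $p_0\in\mathcal P$. Smoothness is measured by the operator $T=DD^*$ on $L^2(p_0;\mathbb R^d)$.

**Theorem 5.** *Let $p_0\in C^1(\Omega)$, $J(p_0\|q_0)<\infty$ and $\chi<\infty$.*

*(i) If $\lambda\to0$ and $\lambda n\to\infty$, then $J(f_{\lambda,n})\to\inf_{f\in\mathcal H}J(f)$. The limit is zero if $w\in\overline{\mathcal R(T)}$.*

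*(ii) If $w\in\mathcal R(T^\beta)$ with $\beta>0$ and $\lambda=n^{-\max\{\frac13,\frac1{2\beta+1}\}}$, then $J(f_{\lambda,n})=O_{p_0}\big(n^{-\min\{\frac23,\frac{2\beta}{2\beta+1}\}}\big)$.*

*(iii) If $\|C^{-1}\|<\infty$, $w\in\mathcal R(T)$ and $\lambda=n^{-1/2}$, then $J(f_{\lambda,n})=O_{p_0}(n^{-1})$.*

**Remark.** *(i)* The gradient embeds the space $W_2(\Omega,p_0)$ of SFGHK isometrically in $L^2(p_0;\mathbb R^d)$, and identifies their operator $T_k$ with a restriction of $T$. The hypotheses of their Theorem 12 therefore imply those above. When $\mathcal F=\mathcal H$, for instance when $k$ is bounded, $J(f_{\lambda,n})=J(p_0\|p_{f_{\lambda,n}})$ and the infimum equals $\inf_{p\in\mathcal P}J(p_0\|p)$.

*(ii)* If $J$ has a minimizer $f^*\in\mathcal H$, then $Cf^*=-\xi$ and $J(f)-J(f^*)=\frac12\|\sqrt C(f-f^*)\|^2$. Our proofs of the Fisher divergence rates in Theorem 3 use no other property of $f_0$. Those rates thus hold for $J(f_{\lambda,n})-J(f^*)$, with $f^*$ in place of $f_0$ and without assuming $\chi<\infty$. This gives the rates in Theorem 10 of SFGHK.

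## 5 Summary & Discussion

The well-specified rates follow from the positivity of $\hat C$ and the variance identity for sample means. The only loss in the argument is a term $\lambda^{-2}n^{-3/2}$ in the Fisher divergence. This term is harmless at the prescribed values of $\lambda$, is attained up to logarithms by some kernels, and disappears when $\chi<\infty$. Our argument uses the form of equation (1), so it does not address the other spectral regularizers studied by SFGHK. It also leaves open whether eigenvalue decay of $C$ yields faster rates.

## 6 Proofs

### 6.1 Proof of Proposition 1

Fix $g\in\mathcal H$ and $i$, and let $V=p_0\,\partial_ig$. Almost everywhere,
$$\partial_iV=p_0\big(\partial_i^2g+\partial_ig\,\partial_i\log q_0+\partial_ig\,w_i\big),$$
where both sides are zero on $\{p_0=0\}$, since $\nabla p_0$ vanishes there. By (D) and Cauchy–Schwarz, $V$ and $\partial_iV$ are integrable on $\Omega$, and hence along almost every line parallel to the $i$th axis.

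Such a line meets $\Omega$ in countably many disjoint open intervals. At a finite endpoint, $V\to0$ by (B) and (C), because $|V(x)|\le\|g\|\,p_0(x)\sqrt{\partial_i\partial_{i+d}k(x,x)}$. At an infinite endpoint, $V\to0$ because $V$ and $\partial_iV$ are both integrable. Thus $\int_\Omega\partial_iV=0$, and summing over $i$ gives $\langle g,\xi\rangle+\langle g,D^*w\rangle=0$. The remaining claims follow from $C=D^*D$. ∎

### 6.2 Proof of Theorem 2

Define
$$f_\lambda=-(C+\lambda I)^{-1}\xi,\qquad u=f_{\lambda,n}-f_\lambda,\qquad z_x=(C_x+\lambda I)f_\lambda+\xi_x,$$
and let $\hat z=\frac1n\sum_az_{X_a}$. Then $\mathbb Ez_X=0$, and (1) reads $(\hat C+\lambda I)u=-\hat z$. Taking the inner product with $u$ gives
$$\langle u,\hat Cu\rangle+\lambda\|u\|^2\le\|\hat z\|\,\|u\|.\tag{4}$$
Both terms on the left are nonnegative, so
$$\|u\|\le\frac{\|\hat z\|}\lambda,\qquad\|\sqrt Cu\|^2\le\|\hat z\|\,\|u\|+\|\hat C-C\|\,\|u\|^2.\tag{5}$$
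So far we have not used $p_0\in\mathcal P$.

By Proposition 1, $f_\lambda=(C+\lambda I)^{-1}Cf_0$, and so $\|f_\lambda\|\le\|f_0\|$. The vector $z_X$ is the centered version of $C_Xf_\lambda+\xi_X$, whose norm is at most $\kappa(X)\|f_0\|+\|\xi_X\|$. Apply (2) and (3) in $\mathcal H$ and in the space of Hilbert–Schmidt operators. By Chebyshev's inequality, $\|\hat z\|$ and $\|\hat C-C\|$ are $O_{p_0}(n^{-1/2})$ for every sequence $\lambda$. Hence (5) yields
$$\|u\|=O_{p_0}\Big(\frac1{\lambda\sqrt n}\Big),\qquad\|\sqrt Cu\|^2=O_{p_0}\Big(\frac1{\lambda n}+\frac1{\lambda^2n^{3/2}}\Big).\tag{6}$$
It remains to add the bias $f_\lambda-f_0=-\lambda(C+\lambda I)^{-1}f_0$, which Lemma A.1 controls.

(i) Let $P$ be the orthogonal projection onto $\mathcal N(C)$. If $\lambda\to0$ and $\lambda\sqrt n\to\infty$, then $f_{\lambda,n}\to f_0-Pf_0$ for any $f_0$. When $f_0\in\overline{\mathcal R(C)}$, we have $Pf_0=0$.

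(ii) With $b=\min\{\beta,1\}$, the bias is $O(\lambda^b)$. For $\lambda=n^{-1/(2b+2)}$, both $\lambda^b$ and $1/(\lambda\sqrt n)$ equal $\theta_n$.

(iii) Since $\|u\|^2\le\|C^{-1}\|\,\|\sqrt Cu\|^2$, the second part of (5) gives
$$\|u\|\le\|C^{-1}\|\big(\|\hat z\|+\|\hat C-C\|\,\|u\|\big).$$
For $\lambda=n^{-1/2}$ we have $\|u\|=O_{p_0}(1)$ by (6), so the right side is $O_{p_0}(n^{-1/2})$. The bias is $O(\lambda)$ because $f_0\in\mathcal R(C)$. ∎

### 6.3 Proof of Theorem 3

Since $k$ is bounded, $\mathcal F=\mathcal H$ and $\hat p$ is well defined.

(i) The rates, and consistency when $f_0\in\overline{\mathcal R(C)}$, follow from Theorem 2 and Lemma A.2. Suppose instead that $\Omega$ is connected. The function $g=Pf_0$ satisfies $\int|\nabla g|^2p_0=\langle g,Cg\rangle=0$. So $\nabla g$ vanishes on the dense set $\{q_0>0\}$, and $g$ is constant. Thus $p_{f_0-g}=p_0$, and Lemma A.2 applies to the limit $f_{\lambda,n}\to f_0-g$ found in Section 6.2.

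(ii) Let $b=\min\{\beta,\frac12\}$. Lemma A.1 gives $\|\sqrt C(f_\lambda-f_0)\|=O(\lambda^{b+1/2})$. By Proposition 1 and (6),
$$J(p_0\|\hat p)=O_{p_0}\Big(\frac1{\lambda n}+\frac1{\lambda^2n^{3/2}}+\lambda^{2b+1}\Big).$$
For $\lambda=n^{-1/(2b+2)}\ge n^{-1/2}$, the second term is at most the first, and the first and third both equal $n^{-(2b+1)/(2b+2)}$. This is the stated rate.

Taking $\beta=0$, which is always allowed, gives consistency for $\lambda n^{3/4}\to\infty$. The claim for $\chi<\infty$ is Theorem 5(i), since $J(f_0)=0$.

(iii) Combine $2J(f)\le\|C\|\,\|f-f_0\|^2$ with Theorem 2(iii). ∎

### 6.4 Proof of Theorem 5

Keep $f_\lambda$, $u$ and $z_x$ from Section 6.2. By Proposition 1, $f_\lambda=(D^*D+\lambda I)^{-1}D^*w$, so
$$Df_\lambda=T(T+\lambda I)^{-1}w=w-\lambda(T+\lambda I)^{-1}w.\tag{7}$$
In particular, $\mathbb E\|C_Xf_\lambda\|^2\le\chi\|Df_\lambda\|_{p_0}^2\le\chi\|w\|_{p_0}^2$. Therefore $\sigma^2:=\sup_{\lambda>0}\mathbb E\|z_X\|^2$ is finite.

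Write $A_a=C_{X_a}+\lambda I$ and $z_a=z_{X_a}$. Let $\tilde u$ be the analogue of $u$ for the sample $X_1,\dots,X_{n+1}$, with the same $\lambda$. Thus
$$\sum_{a\le n}(A_au+z_a)=0,\qquad\sum_{a\le n+1}(A_a\tilde u+z_a)=0.\tag{8}$$
By (4) and (5) for the larger sample,
$$\frac1{n+1}\sum_{a\le n+1}\|A_a^{1/2}\tilde u\|^2\le\frac1\lambda\Big\|\frac1{n+1}\sum_{a\le n+1}z_a\Big\|^2.$$
Since $\tilde u$ is symmetric in the sample, the terms on the left have equal expectations. So (2) gives $\mathbb E\|A_{n+1}^{1/2}\tilde u\|^2\le\sigma^2/(\lambda n)$.

Subtracting the equations in (8) gives $\big(\sum_{a\le n}A_a\big)(u-\tilde u)=A_{n+1}\tilde u+z_{n+1}$, and hence
$$\|u-\tilde u\|\le\frac{\|A_{n+1}\tilde u+z_{n+1}\|}{\lambda n}.$$
Put $\rho=(\chi+\lambda)/(\lambda n)$. As $\|A_{n+1}\|\le\chi+\lambda$, it follows that
$$\|A_{n+1}^{1/2}u\|\le(1+\rho)\|A_{n+1}^{1/2}\tilde u\|+\sqrt{\frac\rho{\lambda n}}\,\|z_{n+1}\|.$$
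Now $u$ is independent of $X_{n+1}$, so by Minkowski's inequality,
$$\mathbb E\|\sqrt Cu\|^2\le\mathbb E\|A_{n+1}^{1/2}u\|^2\le(1+\sqrt\rho+\rho)^2\frac{\sigma^2}{\lambda n}.$$
If $\lambda n\to\infty$, then $\rho\to0$. Together with (7) and $\|Du\|_{p_0}=\|\sqrt Cu\|$, this gives
$$\sqrt{2J(f_{\lambda,n})}=\|\lambda(T+\lambda I)^{-1}w\|_{p_0}+O_{p_0}\big((\lambda n)^{-1/2}\big).$$

(i) By Lemma A.1, the first term tends to the norm of the projection of $w$ onto $\mathcal N(T)=\mathcal R(D)^\perp$. That norm is $\sqrt{2\inf_{\mathcal H}J}$, and it vanishes if $w\in\overline{\mathcal R(T)}$.

(ii) With $b=\min\{\beta,1\}$, the first term is $O(\lambda^b)$. For $\lambda=n^{-1/(2b+1)}$ we have $\lambda n\to\infty$, and both terms are of order $n^{-b/(2b+1)}$.

(iii) Here $w=Df_0$ for some $f_0\in\mathcal H$. This is all that the proofs of Theorems 2(iii) and 3(iii) require in order to bound $J(f_{\lambda,n})$. ∎

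## Appendix A: Technical Results

Both lemmas are standard; compare Engl et al. (1996) and van der Vaart and van Zanten (2008, Lemma 3.1).

### A.1 The Bias

**Lemma A.1.** *Let $B$ be a bounded positive self-adjoint operator on a Hilbert space, and let $R_\lambda=\lambda(B+\lambda I)^{-1}$.*

*(i) If $g\in\mathcal R(B^\beta)$, $\beta\ge0$ and $0\le\theta\le1$, then $\|B^\theta R_\lambda g\|=O(\lambda^{\min\{\theta+\beta,1\}})$.*

*(ii) For every $g$, $R_\lambda g$ tends to the projection of $g$ onto $\mathcal N(B)$ as $\lambda\to0$.*

*Proof.* For $t\ge0$ and $0\le s\le1$ we have $t^s\lambda^{1-s}\le t+\lambda$, so $\|B^sR_\lambda\|\le\lambda^s$. For (i), write $g=B^bg'$ with $b=\min\{\beta,1-\theta\}$ and take $s=\theta+b$. Claim (ii) is trivial on $\mathcal N(B)$ and follows from (i) on $\mathcal R(B)$. These two subspaces have dense sum, and $\|R_\lambda\|\le1$. ∎

### A.2 Distances Between Densities

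**Lemma A.2.** *Let $k$ be bounded, let $f,g\in\mathcal H$, and put $\delta=2\|f-g\|\sup_x\sqrt{k(x,x)}$. Then for $1\le r\le\infty$,*
$$\|p_f-p_g\|_{L^r(\Omega)}\le(e^\delta-1)\,e^{2\|g\|_\infty}\|q_0\|_{L^r(\Omega)},$$
$$h(p_g,p_f)\le e^{\delta/2}-1,\qquad KL(p_g\|p_f)\le e^\delta-1-\delta.$$

*Proof.* We have $|A(f)-A(g)|\le\|f-g\|_\infty\le\delta/2$, so $p_f=e^\tau p_g$ for a function $\tau$ with $|\tau|\le\delta$. Likewise $p_g\le e^{2\|g\|_\infty}q_0$. The first two bounds follow at once. The third follows from $KL(p_g\|p_f)=\int(e^\tau-1-\tau)p_g$. ∎

## Appendix B: Counterexamples

Here we prove Proposition 4, which is not needed for Theorems 2, 3 and 5.

(i) Take $\Omega=(0,1)\cup(2,3)$, $q_0=\frac12$, $f_0=\mathbf 1_{(0,1)}$ and $k(x,y)=f_0(x)f_0(y)$. All derivatives of $k$ vanish, so (A)–(D) hold and $\hat\xi=0$. Hence $f_{\lambda,n}=0$ and $\hat p=q_0\ne p_0$.

(ii) Take $\Omega=\mathbb R$ and $p_0=q_0=1/(\pi(1+x^2))$, so that $|(\log q_0)'|\le1$. Fix a smooth function $\phi$ supported in $(0,1)$ with $\phi''=1$ on $[\frac13,\frac23]$. For $j\ge1$, write $t=2^j$ and set
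$$e_j(x)=\frac1j\,\phi\big(t^2(x-t^3)\big)+\frac1{jt^4}\,\phi\big(t^4(x+t^2)\big),\qquad k(x,y)=\sum_je_j(x)e_j(y).$$
The two parts of $e_j$ are supported in $U_j=[t^3,t^3+t^{-2}]$ and $V_j=[-t^2,-t^2+t^{-4}]$. These intervals are pairwise disjoint, and a bounded set meets only finitely many of them. Thus $k$ is smooth and bounded, $(e_j)$ is an orthonormal basis of $\mathcal H$, and $C$ and $\hat C$ are diagonal in this basis.

In what follows, implied constants depend only on $\phi$. We have

| | $q_0$ | probability | $\lvert e_j'\rvert$ | $\lvert e_j''\rvert$ |
|---|---|---|---|---|
| on $U_j$ | $\asymp t^{-6}$ | $\asymp t^{-8}$ | $\lesssim t^2/j$ | $\lesssim t^4/j$ |
| on $V_j$ | $\asymp t^{-4}$ | $\asymp t^{-8}$ | $\lesssim1/j$ | $\lesssim t^4/j$ |

So $|e_j'|q_0\lesssim t^{-4}$, which gives (C). Also $\mathbb E\,e_j'(X)^4\lesssim j^{-4}$ and $\mathbb E\,e_j''(X)^2\lesssim j^{-2}$ are summable, which gives (D). Integrating over $U_j$ alone shows that $\langle e_j,Ce_j\rangle\gtrsim t^{-4}j^{-2}$.

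Now let $n=t^8$ with $j$ large. Consider the event that exactly one observation falls in $U_j\cup V_j$, and that it falls in the middle third of $V_j$. Both sets have probability $\asymp1/n$, so the probability of this event is bounded below uniformly in $j$. On the event,
$$\langle e_j,\hat Ce_j\rangle\lesssim\frac1n,\qquad\langle e_j,\hat\xi\rangle=\frac{t^4+O(1)}{jn}\gtrsim\frac1{jt^4}.$$
For $\lambda\ge1/n$, equation (1) then gives $|\langle e_j,f_{\lambda,n}\rangle|\gtrsim1/(jt^4\lambda)$. Therefore
$$2J(p_0\|\hat p)\ge\langle e_j,Ce_j\rangle\langle e_j,f_{\lambda,n}\rangle^2\gtrsim\frac1{j^4t^{12}\lambda^2}\asymp\frac1{\lambda^2n^{3/2}(\log n)^4}.\qquad∎$$
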